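\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Partition and exact joint range of kinetic energy and magnetic moment\\ in anharmonic dissipative diamagnetism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a charged harmonic oscillator in a harmonic heat bath, the mean kinetic energy $E_k$ and the magnetic moment $M_z$ are known to be averages over one frequency distribution. We prove this for arbitrary confining potentials and for anharmonic environments of any coupling strength. We then determine which pairs $(M_z,E_k)$ can occur in equilibrium. Writing $M_z=-\mu_B(\coth s-1/s)$, one always has $E_k>k_BT\,s\coth s+|\mu_BB-k_BTs|$, and for $B\neq0$ every pair allowed by this inequality is approached by explicit systems. Neutral environments obey further restrictions. With a harmonic bath, the magnetic moment lies between zero and Landau's value at all fields for a class of traps that includes Gaussian and softened Coulomb wells, and no convex trap has a stronger zero-field susceptibility than Landau's. For arbitrary potentials, the magnitude of this susceptibility is below $9\mu_B^2/k_BT$.
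\end{abstract}
\maketitle

\section{Introduction}
Classical statistical mechanics makes two predictions about a charged particle in a plane that hold for every potential and every environment. Its mean kinetic energy is $k_BT$, and its magnetic moment vanishes. Quantum mechanics violates both, and the second violation is Landau diamagnetism \cite{landau}. The effect of dissipation on it has been studied mainly for a harmonically trapped particle coupled to independent oscillators \cite{ford,li,singh}.

The first violation is described by the quantum counterpart of the equipartition theorem, which expresses the kinetic energy as an average of oscillator energies over a frequency distribution \cite{bialas,kaur21}. Kaur, Ghosh, and Bandyopadhyay \cite{kgb} found that for the dissipative oscillator, the same distribution, extended to negative frequencies, also gives the magnetic moment. Their derivation uses the solution of a linear Langevin equation. The partition of kinetic energy alone was established for general potentials by {\L}uczka \cite{luczka}, and Tong \cite{tong} treated generalized equipartition in multimode quadratic systems. In solids, magnetic moments are related to the dichroic sum rule \cite{kunes,ji}. Shinada and Nagaosa \cite{shinada} bounded the orbital magnetization of noninteracting band electrons, also at finite temperature, and obtained a ceiling of one Bohr magneton per electron (see also \cite{passos}).

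In this paper we ask what the common distribution implies about the two observables. How much kinetic energy does a given magnetic moment require? Can anharmonicity produce stronger diamagnetism than Landau's? We extend the result of \cite{kgb} to general potentials and environments, and use it to answer the first question completely. To our knowledge, the resulting inequality is new even without a bath. We answer the second question in the negative for two classes of traps, and bound the zero-field response of all potentials by a constant multiple of Landau's.

Section \ref{sec:model} defines the model and states four theorems. The partition is derived in section \ref{sec:partition}, and the joint range in section \ref{sec:range}. Section \ref{sec:super} controls the magnetic moment through a superstatistical representation, and section \ref{sec:chi} treats the susceptibility. Section \ref{sec:end} discusses what remains open.

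\section{Model and observables}\label{sec:model}
A particle of mass $m$ and charge $e>0$ moves in the plane, with position $\mathbf r=(x,y)$, in a uniform perpendicular field $B$. Its environment consists of $N\geq0$ distinguishable particles with positions $\mathbf q_j$, masses $m_j$, and charges $e_j$. The Hamiltonian is
\begin{equation}\label{H}
H=\frac{\boldsymbol\pi^2}{2m}+\sum_{j=1}^N\frac{\boldsymbol\pi_j^2}{2m_j}+W(\mathbf r,\mathbf q_1,\dots,\mathbf q_N),
\end{equation}
where $\boldsymbol\pi=\mathbf p-e\mathbf A(\mathbf r)/c$ and $\boldsymbol\pi_j=\mathbf p_j-e_j\mathbf A(\mathbf q_j)/c$. We assume only that $W$ is continuous and grows at infinity at least like some positive power of the distance in configuration space. The operator $H$ is defined through its quadratic form. By the Feynman--Kac formula and the diamagnetic inequality \cite{simon}, $Z(B)={\rm Tr}\,e^{-\beta H}$ is finite for every $\beta=1/k_BT$, and so are the Gibbs averages $\langle\mathbf r^2\rangle$ and $\langle\boldsymbol\pi^2\rangle$.

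We call the environment \emph{neutral} if all $e_j$ vanish. We call it a \emph{harmonic bath} if
\begin{equation}\label{CL}
W=\frac{m\omega_0^2\mathbf r^2}{2}+U(\mathbf r)+\sum_{j=1}^N\frac{m_j\Omega_j^2}{2}(\mathbf q_j-\mathbf r)^2,\qquad \omega_0>0,
\end{equation}
and we then put $c_j=m_j\Omega_j^2/m$. After a rescaling of the $\mathbf q_j$, the model of \cite{kgb} is the neutral harmonic bath with $U=0$. The inequalities below hold for every $N$. They therefore persist, possibly as equalities, in any infinite-bath limit in which the quantities involved converge.

\subsection{Observables}
The quantities of interest are
\begin{equation}
E_k=\frac{\langle\boldsymbol\pi^2\rangle}{2m},\qquad M_z=\frac{e}{2mc}\langle x\pi_y-y\pi_x\rangle .
\end{equation}
We write $\omega_c=eB/mc$, $\mu_B=e\hbar/2mc$, and
\begin{equation}
b=\frac{\beta\hbar\omega_c}{2}=\beta\mu_BB,\qquad K(t)=t\coth t,\qquad L(t)=\coth t-\frac1t .
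\end{equation}
The Langevin function $L$ is an increasing bijection from $\mathbb R$ onto $(-1,1)$. Landau's values for a free particle are $E_k=k_BTK(b)$ and $M_z=-\mu_BL(b)$.

\begin{theorem}\label{th1}
For every Hamiltonian (\ref{H}) and every $T>0$, there is a probability measure $P$ on $\mathbb R\setminus\{0\}$ satisfying
\begin{equation}\label{moments}
\int\omega\,dP=\omega_c,\qquad\int\omega^{-1}dP=0,
\end{equation}
such that, with $t=\beta\hbar\omega/2$,
\begin{equation}\label{partition}
E_k=k_BT\int K(t)\,dP,\qquad M_z=-\mu_B\int\coth t\,dP=-\mu_B\int L(t)\,dP .
\end{equation}
\end{theorem}

In particular $|M_z|<\mu_B$, so there is a unique real number $s$ with $M_z=-\mu_BL(s)$. It is the reduced field in which a free particle would have the same moment. Our main result is the following.

\begin{theorem}\label{th2}
For every Hamiltonian (\ref{H}) and every $T>0$,
\begin{equation}\label{main}
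\frac{E_k}{k_BT}>K(s)+|b-s| .
\end{equation}
Conversely, fix $m$, $e$, $T$, and $B\neq0$. Every pair $(M_z,E_k)$ satisfying Eq.~(\ref{main}) is a limit of pairs realized by finite harmonic baths of charged particles, with $U=0$.
\end{theorem}

The remaining results concern neutral environments. For a harmonic bath, put $\nu_n=2\pi n/\beta\hbar$ and
\begin{equation}
D_n=\nu_n^2+\omega_0^2+\sum_j\frac{c_j\nu_n^2}{\nu_n^2+\Omega_j^2}.
\end{equation}
In the Ohmic limit the sum becomes $\gamma_0|\nu_n|$. When $U=0$, the moment and the susceptibility $\chi=\partial_BM_z|_{B=0}$ take the known values (see \cite{kgb} for the Ohmic case)
\begin{equation}\label{harm}
M_h=-\frac{2k_BT}{B}\sum_{n\geq1}\frac{\omega_c^2\nu_n^2}{D_n^2+\omega_c^2\nu_n^2},\qquad
\chi_h=-2k_BT\Big(\frac{e}{mc}\Big)^2\sum_{n\geq1}\frac{\nu_n^2}{D_n^2}.
\end{equation}

\begin{theorem}\label{th3}
Consider a neutral harmonic bath with
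\begin{equation}\label{bernstein}
U(\mathbf r)=\int_0^\infty\big(1-e^{-\kappa\mathbf r^2}\big)\varrho(d\kappa),
\end{equation}
where $\varrho$ is a nonnegative measure and $\int\min(1,\kappa)\varrho(d\kappa)<\infty$. Then for all $B>0$ and $T>0$,
\begin{equation}
-\mu_BL(b)<M_h\leq M_z<0 .
\end{equation}
\end{theorem}

Up to additive constants, Eq.~(\ref{bernstein}) includes $-e^{-\mathbf r^2/a^2}$, $-(\mathbf r^2+a^2)^{-1/2}$, $|\mathbf r|^\alpha$ with $0<\alpha<2$, and their positive combinations.

\begin{theorem}\label{th4}
Let the environment be neutral.
(a) For a harmonic bath and any convex $U$, one has $-\beta\mu_B^2/3<\chi_h\leq\chi\leq0$.
(b) For every $W$, one has $-9\beta\mu_B^2<\chi\leq0$.
\end{theorem}

The Landau bounds in Theorems \ref{th3} and \ref{th4}(a) are approached for $N=0$, $U=0$, and $\omega_0\to0$, so they cannot be improved.

\section{Partition for an arbitrary environment}\label{sec:partition}
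In this section we prove Theorem \ref{th1}. Since the equations of motion cannot be solved, we use sum rules, as in \cite{luczka}. Here they are resolved into the two circular polarizations.

\subsection{Sum rules}
Let $|a\rangle$ be the eigenstates of $H$, with energies $E_a$ and Gibbs weights $p_a$. With $\zeta=x+iy$, define
\begin{equation}
w_{al}=|\langle l|\bar\zeta|a\rangle|^2=|\langle a|\zeta|l\rangle|^2,\qquad
\omega_{la}=\frac{E_l-E_a}{\hbar},\qquad
\lambda_a=\frac{\langle a|x\pi_y-y\pi_x|a\rangle}{\hbar}.
\end{equation}
Let $h$ be the quadratic form of $H$, let $H\psi=E\psi$, and let $f(\mathbf r)$ be smooth with compact support. Subtract ${\rm Re}\,h[|f|^2\psi,\psi]=E\|f\psi\|^2$ from $h[f\psi,f\psi]$. The potential and the kinetic energy of the environment cancel. Using $\boldsymbol\pi(f\psi)=f\boldsymbol\pi\psi-i\hbar\psi\nabla f$, we are left with
\begin{equation}\label{ims}
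h[f\psi,f\psi]-E\|f\psi\|^2=\frac{\hbar^2}{2m}\|\psi\nabla f\|^2+\frac\hbar m\,{\rm Re}\,\langle\psi|\,{\rm Im}(\bar f\nabla f)\cdot\boldsymbol\pi\,|\psi\rangle .
\end{equation}
Let $f_R$ be $\zeta$ or $\bar\zeta$, smoothly cut off on the scale $R$. Both $\mathbf r\psi$ and $\boldsymbol\pi\psi$ are square integrable, so Eq.~(\ref{ims}) applied to $f_R-f_{R'}$ shows that $f_R\psi$ converges in the form norm. Hence Eq.~(\ref{ims}) holds for $f=\bar\zeta$ and $f=\zeta$. As ${\rm Im}(\bar\zeta\nabla\zeta)=(-y,x)$, we obtain
\begin{equation}\label{sum1}
\sum_l\omega_{la}w_{al}=\frac\hbar m(1-\lambda_a),\qquad
\sum_a\omega_{la}w_{al}=-\frac\hbar m(1+\lambda_l).
\end{equation}
These combine the Thomas--Reiche--Kuhn rule with the dichroic rule \cite{kunes}.

Next, evaluating $h[\psi_l,x\psi_a]-h[x\psi_l,\psi_a]$ gives $\langle l|\pi_x|a\rangle=im\omega_{la}\langle l|x|a\rangle$, and likewise for $y$. The commutator $[\pi_x,\pi_y]=im\hbar\omega_c$ gives $\|(\pi_x\mp i\pi_y)\psi\|^2=\|\boldsymbol\pi\psi\|^2\pm m\hbar\omega_c\|\psi\|^2$. Parseval's identity then yields
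\begin{equation}\label{sum2}
m^2\sum_l\omega_{la}^2w_{al}=\langle a|\boldsymbol\pi^2|a\rangle+m\hbar\omega_c,\qquad
m^2\sum_a\omega_{la}^2w_{al}=\langle l|\boldsymbol\pi^2|l\rangle-m\hbar\omega_c .
\end{equation}

\subsection{The common distribution}
Define
\begin{equation}\label{Pdef}
dP(\omega)=\frac{m}{2\hbar}\sum_{a,l}(p_a-p_l)\,\omega_{la}\,w_{al}\,\delta(\omega-\omega_{la})\,d\omega .
\end{equation}
Every term is nonnegative, and terms with $\omega_{la}=0$ vanish. Note that
\begin{equation}\label{sum0}
\sum_{a,l}p_aw_{al}=\sum_{a,l}p_lw_{al}=\langle\mathbf r^2\rangle .
\end{equation}
Together with Eq.~(\ref{sum2}), this shows that $\sum(p_a+p_l)(1+\omega_{la}^2)w_{al}$ is finite, so the sums below converge absolutely.

Equation (\ref{sum1}) gives $\int dP=\frac12[(1-\langle\lambda\rangle)+(1+\langle\lambda\rangle)]=1$. In the same way, Eqs.~(\ref{sum2}) and (\ref{sum0}) give the two relations in Eq.~(\ref{moments}). For $\omega_{la}\neq0$, the Gibbs weights satisfy $(p_a-p_l)\coth(\beta\hbar\omega_{la}/2)=p_a+p_l$. Therefore
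\begin{align}
\int\coth t\,dP&=\frac{m}{2\hbar}\sum_{a,l}(p_a+p_l)\omega_{la}w_{al}=-\langle\lambda\rangle=-\frac{M_z}{\mu_B},\\
\int\frac{\hbar\omega}{2}\coth t\,dP&=\frac m4\sum_{a,l}(p_a+p_l)\omega_{la}^2w_{al}=E_k .
\end{align}
Since $\int\omega^{-1}dP=0$, we may replace $\coth t$ by $L(t)$ in the first line. This proves Theorem \ref{th1}.

\subsection{Quadratic environments}
We shall need $P$ explicitly for the model (\ref{CL}) with $U=0$ and arbitrary charges. Give the particle the index $0$, write $W=\frac12\sum\kappa_{ij}\mathbf q_i\cdot\mathbf q_j$, and let $\zeta_j$ be the complex coordinates. Put $\varpi_j=e_jB/m_jc$ and
\begin{equation}
\mathcal D_{ij}(z)=\kappa_{ij}+m_j(z\varpi_j-z^2)\delta_{ij}.
\end{equation}
The Heisenberg equations read $\sum_j\mathcal D_{ij}(\omega_{la})\langle a|\zeta_j|l\rangle=0$. For ${\rm Im}\,z>0$, define
\begin{equation}
X_j(z)=\frac1{2\hbar}\sum_{a,l}(p_a-p_l)\frac{\langle a|\zeta_j|l\rangle\langle l|\bar\zeta|a\rangle}{\omega_{la}-z}.
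\end{equation}
We have $\mathcal D_{ij}(z)-\mathcal D_{ij}(\omega)=m_j(\omega-z)(\omega+z-\varpi_j)\delta_{ij}$. The commutators $[\zeta_j,\bar\zeta]=0$ and $m_j[i\dot\zeta_j,\bar\zeta]=2\hbar\delta_{j0}$ then give $\sum_j\mathcal D_{ij}(z)X_j=\delta_{i0}$.

By Eqs.~(\ref{Pdef}) and (\ref{sum0}), the transform $G(z)=\int(\omega-z)^{-1}dP$ equals $mzX_0$. Eliminating the $X_j$ with $j\geq1$, we find
\begin{equation}\label{G}
\frac1{G(z)}=\omega_c-z+\frac{\omega_0^2}{z}+\sum_{j=1}^N\frac{c_j(\varpi_j-z)}{\Omega_j^2+z\varpi_j-z^2}.
\end{equation}
Thus $P$ has finite support, and the expansion at large $z$ shows that its variance is $\omega_0^2+\sum_jc_j$.

For a neutral bath, the sum in Eq.~(\ref{G}) is $-i\tilde\gamma(z)$, where $\tilde\gamma$ is the Fourier transform of the friction kernel per unit mass. In the continuum limit, the density $\pi^{-1}{\rm Im}\,G(\omega+i0)$ is
\begin{equation}
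\frac1\pi\,\frac{\omega^2\,{\rm Re}\,\tilde\gamma(\omega)}{|\omega^2-\omega_0^2-\omega\omega_c+i\omega\tilde\gamma(\omega)|^2}.
\end{equation}
Up to the sign convention for the Fourier transform, this is the distribution $\omega^2\Phi(\omega)/\pi$ of \cite{kgb}. For anharmonic systems, $P$ generally depends on the temperature as well.

\section{Joint range of kinetic energy and magnetic moment}\label{sec:range}
We now prove Theorem \ref{th2}. Applying Jensen's inequality to a thermal spectral measure is an idea familiar from the Falk--Bruch inequality \cite{falk,dls}. Our measure is not symmetric in $\omega$, and we need a different convexity property.

\subsection{The lower bound}
\begin{lemma}\label{lem}
The functions $K(t)-t$ and $K(t)+t$ are strictly convex functions of $L(t)$.
\end{lemma}

\textit{Proof.} Since $K$ is even and $L$ is odd, it suffices to treat $F=K-t=1-t(1-L)$. We have $dF/dL=t-(1-L)/L'$, and so
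\begin{equation}
\frac{d}{dt}\frac{dF}{dL}=\frac{2L'^2+(1-L)L''}{L'^2}=\frac{(1-L)^3}{L'^2}\Big(\frac1{1-L}\Big)''.
\end{equation}
Direct substitution gives
\begin{equation}
\frac1{1-L(t)}=t+\frac1{2g(t)},\qquad g(t)=\frac{e^{2t}-1-2t}{4t^2}=\int_0^1(1-v)e^{2tv}dv .
\end{equation}
It remains to show that $(1/g)''>0$, that is, $gg''<2g'^2$. If $v$ has density $\rho(v)\propto(1-v)e^{2tv}$ on $[0,1]$, this says $\mathbb Ev^2<2(\mathbb Ev)^2$.

For $0<a<1$, the ratio $\rho(a+v)/\rho(v)\propto(1-a-v)_+/(1-v)$ is nonincreasing and nonconstant in $v$. Reweighting $\rho$ by this ratio therefore lowers its mean, which gives $\mathbb E[v-a\,|\,v>a]<\mathbb Ev$. Hence
\begin{equation}
\mathbb Ev^2=2\int_0^1\mathbb E(v-a)_+\,da<2\,\mathbb Ev\int_0^1{\rm Prob}(v>a)\,da=2(\mathbb Ev)^2,
\end{equation}
and the lemma follows.\\

By Theorem \ref{th1}, $\int L\,dP=L(s)$ and $\int t\,dP=b$. Moreover, $P$ is not a point mass, because $\int\omega^{-1}dP=0$. Jensen's inequality and Lemma \ref{lem} give
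\begin{equation}
\beta E_k\mp b=\int[K(t)\mp t]\,dP>K(s)\mp s .
\end{equation}
The two signs together are Eq.~(\ref{main}).

\subsection{Attainability}
Fix $s\in\mathbb R$ and $\eta>|b-s|$. We must approach the pair $M_z=-\mu_BL(s)$, $\beta E_k=K(s)+\eta$. In the variable $t$, consider
\begin{equation}
P_*=\Big(1-\frac\eta R\Big)\delta_s+\frac{\eta+\theta}{2R}\,\delta_R+\frac{\eta-\theta}{2R}\,\delta_{-R},\qquad\theta=b-s+\frac{s\eta}{R}.
\end{equation}
For large $R$, this is a probability measure with mean $b$. As $R\to\infty$, we have $\int L\,dP_*\to L(s)$ and $\int K\,dP_*\to K(s)+\eta$. It thus suffices to approximate these two integrals at fixed $R$ by physical systems.

Return to the variable $\omega$, and let $G_*$ be the transform of $P_*$. On the real axis it increases between consecutive poles, so it has two simple real zeros $\epsilon_1,\epsilon_2$. Since the mean of $P_*$ is $\omega_c$,
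\begin{equation}\label{Gstar}
\frac1{G_*(z)}=\omega_c-z+\sum_{j=1}^2\frac{c_j}{z-\epsilon_j},\qquad c_j=\frac1{G_*'(\epsilon_j)}>0 .
\end{equation}
For each $\epsilon_j\neq0$, put $\epsilon_j'=-\Lambda\,{\rm sgn}\,\epsilon_j$ with $\Lambda>0$, and introduce a bath particle with
\begin{equation}
\Omega_j^2=-\epsilon_j\epsilon_j',\qquad m_j=\frac{mc_j}{\Omega_j^2},\qquad\varpi_j=\epsilon_j+\epsilon_j' .
\end{equation}
Because $B\neq0$, this value of $\varpi_j$ is obtained by a choice of $e_j$. The corresponding term in Eq.~(\ref{G}) is
\begin{equation}
\frac{c_j(z-\epsilon_j-\epsilon_j')}{(z-\epsilon_j)(z-\epsilon_j')}\longrightarrow\frac{c_j}{z-\epsilon_j}\qquad(\Lambda\to\infty).
\end{equation}
If one $\epsilon_j$ vanishes, take $\omega_0^2=c_j$. Otherwise let $\omega_0\to0$ as $\Lambda\to\infty$. Then $G\to G_*$ in the upper half-plane, so $P\to P_*$ weakly. The means are fixed and the variances stay bounded. Hence the integrals of $L$ and $K$, which grow at most linearly, converge too. This completes the proof of Theorem \ref{th2}.

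\subsection{Physical consequences}
Since $|K'|<1$, the right side of Eq.~(\ref{main}) has its unique minimum at $s=b$. Landau's kinetic energy is therefore the lowest possible, and any system that nearly attains it has nearly Landau's moment.

The representation (\ref{partition}) does not by itself fix the sign of $M_z$, because $L$ is odd. Theorem \ref{th2} supplies a criterion. For $B>0$, a moment $M_z\geq0$ means $s\leq0$, so that $K(s)+|b-s|\geq1+b$. Thus
\begin{equation}
E_k\leq k_BT+\mu_BB\quad\Longrightarrow\quad M_z<0 .
\end{equation}
By the converse part of the theorem, this threshold cannot be raised.

Finally, $K(s)-1=sL(s)\geq3L(s)^2$ gives
\begin{equation}
\Big(\frac{M_z}{\mu_B}\Big)^2<\frac{E_k-k_BT}{3k_BT}.
\end{equation}
This is a quantitative Bohr--van Leeuwen theorem. Unlike the ceiling of one Bohr magneton, it forces the moment to vanish whenever classical equipartition is restored.

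\section{Superstatistics of the magnetic moment}\label{sec:super}
From now on the environment is neutral, so $M_z=k_BT\,\partial_B\ln Z$.

\subsection{Loop representation}
Measure imaginary time in units of $\beta\hbar$ and length in units of $\hbar\sqrt{\beta/m}$. The Feynman--Kac--It\^o formula \cite{simon} reads
\begin{equation}\label{loop}
\frac{Z(B)}{Z(0)}=\mathbb E\,e^{2ib\mathcal A},\qquad\mathcal A=\int_0^1x\,dy .
\end{equation}
Here $\mathbb E$ averages over periodic Brownian paths of all coordinates, weighted by $\exp(-\beta\int_0^1W\,d\tau)$, and $\mathcal A$ is the L\'evy area of the particle's path. Time reversal gives $\mathbb E\mathcal A=0$. Whenever $\mathbb E\mathcal A^2$ is finite, it follows that
\begin{equation}\label{chi}
\chi=-4\beta\mu_B^2\,\mathbb E\mathcal A^2 .
\end{equation}

For a harmonic bath, integrating out the $\mathbf q_j$ leaves a measure proportional to $\exp(-\beta\int_0^1U\,d\tau)\,d\Gamma$. Under $\Gamma$, the paths $x$ and $y$ are independent centered Gaussian processes. Their covariance $C$ has eigenvalue $(\beta^2\hbar^2D_n)^{-1}$ on $e^{2\pi in\tau}$.

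Write $x=C^{1/2}u$ and $y=C^{1/2}u'$, with independent white noises $u,u'$. Then $\mathcal A=(u,Su')$, where $S=C^{1/2}\partial_\tau C^{1/2}$ is a Hilbert--Schmidt operator with singular values
\begin{equation}
\sigma_n=\frac{|\nu_n|}{\beta\hbar D_n},\qquad n\neq0 .
\end{equation}
In the singular-value basis, $\mathcal A=\sum\sigma_nu_nu_n'$ with independent standard normal variables. Hence
\begin{equation}\label{gauss}
\mathbb E_\Gamma e^{2ib\mathcal A}=\prod_{n\neq0}(1+4b^2\sigma_n^2)^{-1/2},\qquad
M_h=-\frac{k_BT}{B}\sum_{n\neq0}\frac{4b^2\sigma_n^2}{1+4b^2\sigma_n^2},
\end{equation}
in agreement with Eq.~(\ref{harm}). Replacing $D_n$ by the smaller number $\nu_n^2$ in Eq.~(\ref{harm}) produces Landau's values. Thus $M_h>-\mu_BL(b)$ for $B>0$, and $\chi_h>-\beta\mu_B^2/3$.

\subsection{A mixture of oscillators}
We write the anharmonic system as a positive mixture of Gaussian ones, adapting a device used for the polaron in \cite{mv,betz}. Let $\xi=\{(\tau_i,\kappa_i)\}$ be a Poisson process on $[0,1]\times(0,\infty)$ with intensity $\beta\,d\tau\,\varrho(d\kappa)$. Then $\sum_i\kappa_i<\infty$ almost surely, and the exponential formula for Poisson processes gives
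\begin{equation}
\exp\Big(-\beta\int_0^1U(\mathbf r(\tau))\,d\tau\Big)=\mathbb E_\xi\,e^{-Q_\xi(x)-Q_\xi(y)},\qquad Q_\xi(x)=\sum_i\kappa_i\,x(\tau_i)^2 .
\end{equation}

For fixed $\xi$, write $Q_\xi(C^{1/2}u)=(u,\hat Q_\xi u)$, where $\hat Q_\xi\geq0$ has finite trace. After reweighting by $e^{-Q_\xi(x)-Q_\xi(y)}$, the noises $u$ and $u'$ are still independent and Gaussian. Their covariance is $R_\xi^2$, with $R_\xi=(1+2\hat Q_\xi)^{-1/2}$. Equation (\ref{gauss}) therefore holds for this component of the mixture, with $S$ replaced by $R_\xi SR_\xi$.

The operator $R_\xi$ is an invertible contraction. The ordered singular values of $R_\xi SR_\xi$ are thus no larger than those of $S$, and they do not all vanish. So the component has a positive partition function $Z_\xi(B)$, and its moment satisfies $M_h\leq M_\xi<0$ for $B>0$. This bound allows us to differentiate $Z(B)=\mathbb E_\xi Z_\xi(B)$ under the average:
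\begin{equation}
M_z=\frac{\mathbb E_\xi[Z_\xi(B)M_\xi]}{\mathbb E_\xi Z_\xi(B)} .
\end{equation}
Hence $M_h\leq M_z<0$, which proves Theorem \ref{th3}.

\section{Zero-field susceptibility}\label{sec:chi}
By Eq.~(\ref{chi}), Theorem \ref{th4} amounts to two upper bounds on $\mathbb E\mathcal A^2$.

\subsection{Convex traps}
We use the following case of the Brascamp--Lieb inequality \cite{bl}. If a probability density on $\mathbb R^d$ is proportional to $\exp[-\frac12(r,C^{-1}r)-\phi(r)]$ with $\phi$ convex, then its covariance is at most $C$. The estimate we derive from it is a form of the improved Poincar\'e inequality of Cordero-Erausquin, Fradelizi, and Maurey \cite{cfm}.

First retain only the Fourier modes $|n|\leq n_0$ of the path $\mathbf r$. Its density then has the above form. Also $\mathcal A=\frac12(\mathbf r,J\mathbf r)$, with the symmetric operator $J(x,y)=(\dot y,-\dot x)$. Take an independent copy $\mathbf r'$ and put $\mathbf r_\pm=(\mathbf r\pm\mathbf r')/\sqrt2$. Then
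\begin{equation}
\mathcal A(\mathbf r)-\mathcal A(\mathbf r')=(J\mathbf r_+,\mathbf r_-).
\end{equation}
Given $\mathbf r_+$, the density of $\mathbf r_-$ is even and again has the Brascamp--Lieb form with the same $C$. Therefore
\begin{equation}
2\,\mathbb E\mathcal A^2=\mathbb E(J\mathbf r_+,\mathbf r_-)^2\leq\mathbb E(J\mathbf r_+,CJ\mathbf r_+).
\end{equation}
By time-translation invariance, the mean of $\mathbf r_+$ is constant in $\tau$, so $J$ annihilates it. The covariance of $\mathbf r_+$ equals that of $\mathbf r$ and is at most $C$. We conclude that
\begin{equation}\label{convex}
\mathbb E\mathcal A^2\leq\frac12{\rm Tr}(JCJC)=\sum_{n\neq0}\sigma_n^2<\frac1{12}.
\end{equation}

Now let $n_0\to\infty$. Under $\Gamma$, the truncated paths converge uniformly almost surely, and their areas converge in every $L^p$. Since $U$ is bounded below by an affine function, the weights are bounded by the exponential of an affine function of the zero mode. Equation (\ref{convex}) thus passes to the limit, and Theorem \ref{th4}(a) follows.

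\subsection{Arbitrary potentials}
Without convexity, we use Gaussian domination and reflection positivity \cite{fss,dls}. For a step function $\mathbf k(\tau)$ with zero mean, the former states that
\begin{equation}\label{GD}
\mathbb E\exp\Big(\int_0^1\mathbf k\cdot d\mathbf r\Big)\leq\exp\Big(\frac12\int_0^1\mathbf k^2d\tau\Big).
\end{equation}
We recall the proof. By the Cameron--Martin formula, the ratio of the two sides is $Z[\mathbf h]/Z[0]$, where $Z[\mathbf h]$ is the loop integral with $\mathbf r(\tau)$ shifted inside $W$ by $\mathbf h(\tau)=\int_0^\tau\mathbf k$. With $n$ time slices, $Z[\mathbf h]$ becomes the trace of a product of $n$ spatial translates of $\mathcal T=e^{-\beta H_0/2n}e^{-\beta W/n}e^{-\beta H_0/2n}$. Here $H_0$ is the total kinetic energy at $B=0$. H\"older's inequality bounds this trace by ${\rm Tr}\,\mathcal T^n$, and $n\to\infty$ gives Eq.~(\ref{GD}).

The area $\mathcal A$ is the almost sure limit of the areas of the inscribed dyadic polygons. Thus $\mathcal A=\sum_{j\geq2}\mathcal A_j$, where $\mathcal A_j$ is the area added when the time step is halved to $\varepsilon=2^{-j}$. It is a sum of $1/2\varepsilon$ signed triangle areas $\Theta=\frac12\boldsymbol\Delta_1\times\boldsymbol\Delta_2$, where $\boldsymbol\Delta_{1,2}$ are the increments over two adjacent steps.

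We first bound one triangle. Since $\int d\mathbf r=0$, we may subtract the mean from any step function before using Eq.~(\ref{GD}). It follows that $(\boldsymbol\Delta_1,\boldsymbol\Delta_2)=\Sigma^{1/2}(\mathbf u_1,\mathbf u_2)$, where
\begin{equation}
\Sigma=\begin{pmatrix}\varepsilon-\varepsilon^2&-\varepsilon^2\\-\varepsilon^2&\varepsilon-\varepsilon^2\end{pmatrix},\qquad
\mathbb E\,e^{k\cdot u}\leq e^{|k|^2/2}\quad(k\in\mathbb R^4),
\end{equation}
and $u=(\mathbf u_1,\mathbf u_2)$. Put $Y=|u|^2/2$. Averaging over a centered Gaussian $k$ with variance $1/2$ per component gives $\mathbb Ee^{Y/2}\leq4$. The elementary bound $v^2\leq\frac23(e^v-1)$ for $v\geq0$ then gives $\mathbb EY^2\leq8$. As $|\mathbf u_1\times\mathbf u_2|\leq Y$,
\begin{equation}
\mathbb E\Theta^2\leq\tfrac14\det\Sigma\;\mathbb EY^2\leq2\varepsilon^2(1-2\varepsilon).
\end{equation}

Next take two different triangles $\Theta,\Theta'$ of the same level. One reflection of the time circle exchanges their time intervals. Condition on all coordinates at its two fixed times, and call these data $\mathcal F$. By the Markov property, the two half-paths are then independent, and their laws are mirror images. Reflection reverses the orientation of a triangle, so
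\begin{equation}
\mathbb E[\Theta\Theta']=-\mathbb E\big[(\mathbb E[\Theta|\mathcal F])^2\big]\leq0 .
\end{equation}
Hence $\mathbb E\mathcal A_j^2\leq\varepsilon(1-2\varepsilon)$, and Minkowski's inequality gives
\begin{equation}
(\mathbb E\mathcal A^2)^{1/2}\leq\sqrt{\frac18}+\sqrt{\frac3{32}}+\sqrt{\frac7{128}}+\sum_{j\geq5}2^{-j/2}<\frac32 .
\end{equation}
With Eq.~(\ref{chi}), this proves Theorem \ref{th4}(b).

\subsection{Competition with spin paramagnetism}
Giving the particle spin $\frac12$ with $g=2$ multiplies $Z$ by $2\cosh b$. Hogreve, Schrader, and Seiler \cite{hss} conjectured that a magnetic field cannot lower the resulting partition function. This is false for general inhomogeneous fields \cite{as}. For a uniform field, Lieb proved the ground-state version (see \cite{ahs}). Our results give
\begin{equation}\label{para}
Z(B)\cosh b\geq Z(0)
\end{equation}
at all temperatures and fields, for the systems of Theorems \ref{th3} and \ref{th4}(a).

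In the first case, integrating the bound on $M_z$ gives $Z(B)/Z(0)\geq b/\sinh b\geq1/\cosh b$. In the second, Eqs.~(\ref{loop}) and (\ref{convex}) give $Z(B)/Z(0)\geq1-b^2/6$. This suffices for $|b|\leq1$, since $\cosh b\geq1+b^2/2$. For $|b|>1$, the bound $|M_z|<\mu_B$ gives $Z(B)/Z(0)\geq\frac56e^{1-|b|}>2e^{-|b|}>1/\cosh b$.

\section{Conclusions and discussion}\label{sec:end}
The common partition of kinetic energy and magnetic moment found in \cite{kgb} requires neither a harmonic trap nor a harmonic bath. It implies the inequality (\ref{main}), which determines the closure of the set of equilibrium pairs $(M_z,E_k)$ at every temperature and nonzero field. The inequality contains no parameter of the trap or of the environment, so it can be tested without characterizing either. We have also shown that the dissipative oscillator is the most diamagnetic member of two anharmonic families, at all fields for the traps (\ref{bernstein}) and in linear response for convex traps.

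Three limitations should be noted. First, our construction of the whole region in Theorem \ref{th2} uses charged bath particles. Neutral environments approach its lowest point, $s=b$, but we have not determined their exact range. Second, the constant $9$ in Theorem \ref{th4}(b) is not optimal. We conjecture that Landau's value $1/3$ holds for every potential, and have not proved this. Third, the particle must be distinguishable from its environment, because $\zeta$ does not preserve exchange symmetry. Degenerate quantum gases therefore need a separate treatment.

\end{document}
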